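\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\TFAb}{\operatorname{TFAb}}
\newcommand{\FD}{\operatorname{FD}}
\newcommand{\AF}{\operatorname{AF}}
\newcommand{\ARCF}{\operatorname{ARCF}}
\newcommand{\rcl}{\operatorname{rcl}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Aut}{\operatorname{Aut}}

\begin{document}

\title[A Hjorth--Thomas theorem for fields]{A Hjorth--Thomas theorem for fields of finite transcendence degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

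\begin{abstract}
The classification problem for torsion-free abelian groups becomes strictly harder as the finite rank increases. We prove the corresponding statement for Archimedean ordered fields and transcendence degree. For Archimedean real closed fields, the classes of distinct positive degrees turn out to be incomparable under Borel reducibility. Both results follow from an analogue of Martin's conjecture for algebraic dependence: a Borel operation on real closed subfields of $\R$ of finite transcendence degree is, almost everywhere, either constant or the adjunction of fixed constants. We also show that the groups of rank $2$ do not Borel embed in the Archimedean fields of finite degree. Finally, for unordered fields, we show that no functorial Turing computable embedding lowers the transcendence degree. This answers the functorial part of a question of Ho, Knight, and Miller.
\end{abstract}

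\maketitle

\section{Introduction}

Rank measures a torsion-free abelian group in much the way that transcendence degree measures a field. As in \cite{HKM}, the symbols $\TFAb_r$ and $\FD_r$ stand for the torsion-free abelian groups of rank $r$ and the characteristic $0$ fields of transcendence degree $r$. All structures have universe $\omega$. A \emph{Borel embedding} of one class in another is a Borel map that preserves both isomorphism and non-isomorphism \cite{FS}, and $K\leq_B K'$ means that one exists. The central fact about the groups is due to Hjorth \cite{H} and Thomas \cite{T}.

\begin{thm}[Hjorth, Thomas]
The classes $\TFAb_1,\TFAb_2,\ldots$ form a strictly increasing chain under $\leq_B$.
\end{thm}

Ho, Knight, and Miller \cite{HKM} investigated whether transcendence degree behaves in the same way. They constructed functorial Turing computable embeddings of $\TFAb_r$ in $\FD_r$ and of $\FD_r$ in $\FD_{r+1}$. They asked when $\FD_{r+1}$ has a Turing computable embedding, possibly functorial, in $\FD_r$. For Borel embeddings the analogy fails. Thomas and Velickovic \cite{TV} proved that isomorphism on $\FD_{13}$ is a universal essentially countable relation, so that $\FD_r\leq_B\FD_{13}$ for all $r$.

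We will recover a strict hierarchy in two settings. The first is that of fields of real numbers. Let $\AF_r$ be the class of Archimedean ordered fields of transcendence degree $r$, and let $\ARCF_r$ consist of those that are real closed. The order on a real closed field is definable, so $\ARCF_r$ may also be regarded as a subclass of $\FD_r$.

\begin{thm}\label{thm:hier}\
\begin{enumerate}
\item $\AF_r<_B\AF_{r+1}$ for every $r\geq 0$.
\item The classes $\ARCF_r$, for $r\geq 1$, are pairwise incomparable under $\leq_B$.
\item $\TFAb_2\not\leq_B\bigcup_r\AF_r$. In particular, this union is not universal among essentially countable relations.
\end{enumerate}
\end{thm}

Part (2) says that even the upward embeddings, which are easy for groups, do not exist. The non-embeddings in (1) and (2) come from a description of \emph{all} Borel maps that respect isomorphism. For a set or tuple $X$ of reals, let $\rcl(X)$ be the field of reals algebraic over $\Q(X)$. The following is our main result.

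\begin{thm}\label{thm:main}
Let $r\geq 1$, and let $f:\R^r\to\R^s$ be Borel. Suppose that for $x,y$ in some Lebesgue conull set,
\[\Q(x)=\Q(y)\ \Longrightarrow\ \rcl(f(x))=\rcl(f(y)).\]
Then there is a finite tuple $c$ of reals for which one of the following holds.
\begin{enumerate}
\item $\rcl(f(x))=\rcl(c)$ for almost every $x$.
\item $\rcl(f(x))=\rcl(c,x)$ for almost every $x$.
\end{enumerate}
\end{thm}

Martin's conjecture predicts that the only definable operations on the Turing degrees are, on a cone, the constants, the identity, and the iterates of the jump (see \cite{MSS}). Theorem \ref{thm:main} is a statement of the same kind, with algebraic dependence in place of Turing reducibility and Lebesgue measure in place of cones. It shows that algebraic dependence has no jump operator.

The second setting is that of arbitrary fields and computable functors.

\begin{thm}\label{thm:functor}
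If $s>r$, then there is no functorial Turing computable embedding of $\FD_s$ in $\FD_r$.
\end{thm}

Together with \cite{HKM}, this shows that $\FD_0,\FD_1,\ldots$ is a strictly increasing chain under functorial Turing computable embeddings. We do not address non-functorial embeddings between the classes $\FD_r$.

Among earlier results, the closest to Theorem \ref{thm:hier} is that of Calderoni \cite{Cal}, who used cocycle superrigidity to separate, by dimension, the relations given by rational rotations of spheres. Archimedean ordered groups were studied in \cite{CMMS}. Ioana \cite{Io1,Io2} proved rigidity theorems for Borel reductions between translation actions of dense subgroups. From his work, and that of Furman \cite{Fu}, we take the idea of comparing a map with its small right translates. Those arguments rely on a cocycle with values in a countable group. Here the target relation is generated by locally defined algebraic functions, which do not form a group, and we prove a regularity theorem instead. Its only deep ingredient is the strong ergodicity of $\SL_2(\Q)$ acting on $\SL_2(\R)$ \cite{BISG}.

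Section \ref{sec:prelim} derives a compactness lemma from strong ergodicity. In Section \ref{sec:analytic} we use it to show that invariant functions of one variable are analytic on a set of positive measure. In Section \ref{sec:algebraic} we show that they are algebraic, and we prove Theorem \ref{thm:main}. Sections \ref{sec:hier} and \ref{sec:groups} prove Theorem \ref{thm:hier}. Section \ref{sec:functor}, which is independent of the others, proves Theorem \ref{thm:functor}.

\section{Fields of reals and strong ergodicity}\label{sec:prelim}

\subsection{Fields of reals}

Each $K\in\AF_r$ has exactly one order-preserving embedding in $\R$, and this embedding is a Borel function of $K$. We identify $K$ with its image, so that isomorphism becomes equality. Conversely, from an algebraically independent $x\in\R^r$ we obtain copies of $\Q(x)$ and $\rcl(x)$ with universe $\omega$ in a Borel way. The \emph{first transcendence basis} of $K$ is the first one in a fixed list of $\omega^r$, regarded as a point of $\R^r$.

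By an \emph{algebraic function} we mean an analytic function $\psi$ on an open subset of $\R^n$ for which there is $P\in\Q[X_1,\ldots,X_n,Y]$ with $P(y,\psi(y))=0$ and $\partial_YP(y,\psi(y))\neq 0$ throughout the domain. By the implicit function theorem, there is a countable family of algebraic functions such that $b\in\rcl(y)$ if and only if $b=\psi(y)$ for some member $\psi$.

\subsection{Estimates in measure}

Let $G$ be a locally compact second countable group, let $\mu$ be a probability measure equivalent to Haar measure, and let $\Gamma$ be a countable dense subgroup. We assume that left translation by $\Gamma$ is \emph{strongly ergodic}. This means that if $\mu(\gamma A_n\triangle A_n)\to 0$ for every $\gamma\in\Gamma$, then $\mu(A_n)(1-\mu(A_n))\to 0$. We need two examples.
\begin{itemize}
\item $\SL_2(\Q)<\SL_2(\R)$. By Boutonnet, Ioana, and Salehi Golsefidy \cite{BISG}, every dense subgroup of $\SL_2(\R)$ with algebraic entries acts strongly ergodically.
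\item $\SL_2(\Z)<\SL_2(\Z_p)$. This action has spectral gap by Selberg's theorem (see \cite{Lu}), so it is strongly ergodic.
\end{itemize}

All functions on $G$ are measurable, and convergence means convergence in measure. For vector-valued $v_n$ and nonnegative $h_n$, we write
\begin{align*}
v_n=O(h_n)&\quad\text{if}\quad \lim_{C\to\infty}\limsup_n\mu(|v_n|>Ch_n)=0,\\
v_n=o(h_n)&\quad\text{if}\quad \lim_n\mu(|v_n|>\epsilon h_n)=0\text{ for every }\epsilon>0.
\end{align*}
For a family with a parameter $t\to 0^+$, the notation means that the estimate holds along every sequence. Any fixed function is $O(1)$. Sets whose measure tends to $0$ may be ignored. Estimates survive a substitution $g\mapsto\gamma gu_n$, where $\gamma$ is fixed and the $u_n$ lie in a compact set. If $u_n\to 1$, then $v(gu_n)\to v(g)$ for each fixed $v$ with values in a separable metric space.

We measure the typical size of $v$ by
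\[\|v\|=\inf\Big\{c>0:\int\min(|v|/c,1)\,d\mu\leq\tfrac12\Big\}.\]
This is homogeneous, although it is not a norm. The following facts are immediate.
\begin{itemize}
\item $\|v\|=0$ if and only if $\mu(v=0)\geq\frac12$.
\item If $\lambda>0$ and $\|v\|\leq\lambda$, then $\mu(|v|<\lambda)\geq\frac12$.
\item If $v_n=O(\lambda_n)$ for numbers $\lambda_n>0$, then $\|v_n\|=O(\lambda_n)$.
\item If $v_n\to w$, where $w$ is zero a.e.\ or nonzero a.e., then $\|v_n\|\to\|w\|$.
\end{itemize}

\begin{lem}\label{lem:tight}\
\begin{enumerate}
\item If $a_n$ is real-valued and $a_n(\gamma g)-a_n(g)=o(1)$ for each $\gamma\in\Gamma$, then $a_n-m_n=o(1)$ for some constants $m_n$.
\item Suppose $h_n\geq 0$ and $h_n(\gamma g)=O(1+h_n(g))$ for each $\gamma\in\Gamma$. If there are $C,\epsilon>0$ with $\mu(h_n\leq C)\geq\epsilon$ for all $n$, then $h_n=O(1)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $m_n$ be a median of $a_n$. If the conclusion fails, then after passing to a subsequence and possibly changing signs, $\mu(a_n>m_n+\eta)\geq\eta$ for some $\eta>0$. For $0\leq\theta\leq\eta$, the set $A_{n,\theta}=\{a_n\leq m_n+\theta\}$ has measure between $\frac12$ and $1-\eta$. For each $\gamma$,
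\[\int_0^\eta\mu(\gamma^{-1}A_{n,\theta}\triangle A_{n,\theta})\,d\theta\leq\int\min(\eta,|a_n(\gamma g)-a_n(g)|)\,d\mu\longrightarrow 0.\]
Summing over $\gamma$ with summable positive weights, we find $\theta_n$ for which the sets $A_{n,\theta_n}$ contradict strong ergodicity.

(2) Put $a_n=\log(1+h_n)$. The hypothesis for $\gamma$ and $\gamma^{-1}$ gives $a_n(\gamma g)-a_n(g)=O(1)$. If $h_n$ is not $O(1)$, then along a subsequence $\mu(a_n>M_n)\geq\eta>0$, where $M_n\to\infty$. By (1), $a_n/M_n$ is asymptotically constant. But it exceeds $1$ on a set of measure at least $\eta$, and is at most $\log(1+C)/M_n$ on a set of measure at least $\epsilon$.
\end{proof}

\subsection{A compactness lemma}

Suppose that for each $\gamma\in\Gamma$ we are given a function $D_\gamma$ from $G$ to the real $N\times N$ matrices. For $v:G\to\R^N$, put
\[\delta_\gamma v(g)=v(\gamma g)-D_\gamma(g)v(g).\]
Let $W$ be the space of all $v$, modulo null sets, with $\delta_\gamma v=0$ for every $\gamma$. By ergodicity, a nonzero element of $W$ is nonzero a.e.

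\begin{lem}\label{lem:compact}
The space $W$ is finite-dimensional. Moreover, the following hold whenever $\lambda_n>0$ and $\|v_n\|\leq\lambda_n$.
\begin{enumerate}
\item If $\delta_\gamma v_n=O(|v_n|+\lambda_n)$ for each $\gamma$, then $v_n=O(\lambda_n)$.
\item If $\delta_\gamma v_n=o(|v_n|+\lambda_n)$ for each $\gamma$, then a subsequence of $v_n/\lambda_n$ converges to an element of $W$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) is Lemma \ref{lem:tight}(2) applied to $|v_n|/\lambda_n$. Call a sequence $(v_n)$ \emph{good} if $v_n=O(1)$ and $\delta_\gamma v_n=o(1)$ for each $\gamma$. In the situation of (2), the sequence $v_n/\lambda_n$ is good, by (1).

Let $k\leq N$ be greatest such that there are good sequences $e_n^1,\ldots,e_n^k$ for which $\omega_n=|e^1_n\wedge\cdots\wedge e^k_n|$ is not $o(1)$. (For $k=0$, we have $\omega_n=1$.) Passing to a subsequence, we may assume $\mu(\omega_n\geq\epsilon)\geq\epsilon$ for all $n$. Goodness gives $\omega_n(g)\leq O(\omega_n(\gamma g))+o(1)$. Choose positive numbers $\eta_n\to 0$ so slowly that, for every $\gamma$, this last error is $o(\eta_n)$. Then Lemma \ref{lem:tight}(2) applies to $(\omega_n+\eta_n)^{-1}$, and we get $1=O(\omega_n)$.

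Now let $(v_n)$ be any good sequence. By the choice of $k$, we have $e^1_n\wedge\cdots\wedge e^k_n\wedge v_n=o(1)$. Projecting orthogonally, we can write $v_n=\sum_i a_n^ie_n^i+o(1)$ with functions $a_n^i=O(1)$. Applying $\delta_\gamma$ gives
\[\sum_i\big(a_n^i(\gamma g)-a_n^i(g)\big)e_n^i(\gamma g)=o(1).\]
Since $e^i_n=O(1)$ and $1=O(\omega_n)$, each coefficient here is $o(1)$. By Lemma \ref{lem:tight}(1),
\begin{equation}\label{eq:span}
v_n=\sum_{i=1}^kc_n^ie_n^i+o(1)\quad\text{for bounded sequences of constants }c_n^i.
\end{equation}

Apply \eqref{eq:span} to $k+1$ elements of $W$, viewed as constant sequences. For each $n$, some unit vector in $\R^{k+1}$ annihilates the matrix of coefficients. A limit of these vectors is a linear relation among the given elements. So $\dim W\leq k$.

Finally, let $(v_m)$ be good, and fix a complete metric for convergence in measure. For each $\eta>0$ there is an $n$ such that all $v_m$ with $m\geq n$ lie within $\eta$ of the compact set $\{\sum c^ie_n^i:|c^i|\leq n\}$. Otherwise we could choose $m(n)\geq n$ so that the good sequence $v_{m(n)}$ violates \eqref{eq:span}. Thus $(v_m)$ is totally bounded. It has a convergent subsequence, and the limit lies in $W$.
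\end{proof}

\begin{defn}
A function $F:G\to\R^N$ is \emph{admissible} if there is a countable family of analytic maps, from open subsets of $\R^N$ to $\R^N$, such that for each $\gamma\in\Gamma$ and almost every $g$,
\[F(\gamma g)=\phi_{\gamma,g}(F(g))\]
for some member $\phi_{\gamma,g}$ of the family.
\end{defn}

For example, $F$ is admissible if $\rcl(F(\gamma g))=\rcl(F(g))$ a.e.\ for each $\gamma$. Given an admissible $F$, we choose $\phi_{\gamma,g}$ measurably, and we let $D_\gamma(g)$ be its derivative at $F(g)$. This determines $\delta_\gamma$ and $W$. The family is countable, so if $u_n\to 1$, then $\phi_{\gamma,gu_n}=\phi_{\gamma,g}$ outside a set whose measure tends to $0$. Taylor's formula then shows that
\begin{equation}\label{eq:diff}
v_n(g)=F(gu_n)-F(g)\quad\text{satisfies}\quad v_n=o(1)\ \text{ and }\ \delta_\gamma v_n=O(|v_n|^2).
\end{equation}

\section{Invariant functions are analytic}\label{sec:analytic}

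In this section, $G=\SL_2(\R)$ and $\Gamma=\SL_2(\Q)$, acting on the projective line by fractional linear maps. Let $u_t$ be the unipotent matrix acting as $\xi\mapsto\xi+t$. For $\lambda>0$, let $a_\lambda$ be the positive diagonal matrix acting as $\xi\mapsto\lambda\xi$.

\begin{thm}\label{thm:analytic}
Let $f:\R\to\R^N$ be Borel, and suppose $F(g)=f(g\cdot 0)$ is admissible. Then $f$ agrees, on a set of positive measure, with an analytic map defined on an interval.
\end{thm}

We first show that every admissible $F$ has a Taylor expansion in measure. Write $F_t(g)=F(gu_t)$. Estimates in $t$ are understood as $t\to 0^+$. The next lemma will control all of the remainders.

\begin{lem}\label{lem:double}
Let $\alpha>0$, and suppose $R_t:G\to\R^N$ satisfies $R_t=o(1)$ and
\[\delta_\gamma R_t=o(|R_t|)+O(t^\alpha),\qquad R_{2t}(g)=R_t(g)+R_t(gu_t)+O(t^\alpha),\]
the first for each $\gamma$. If $\alpha<1$, or if $R_t=O(t^\beta)$ for some $\beta>1$, then $R_t=O(t^\alpha)$.
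\end{lem}

\begin{proof}
Put $\lambda(t)=\|R_t\|$. By Lemma \ref{lem:compact}(1), it is enough to show that $\lambda(t)=O(t^\alpha)$.

Suppose that $t_n\to 0$ and that $\lambda_n=\max(\lambda(t_n),\lambda(2t_n))$ satisfies $\lambda_n/t_n^\alpha\to\infty$. By Lemma \ref{lem:compact}(2), along a subsequence, $R_{t_n}/\lambda_n\to w\in W$. Then $R_{2t_n}/\lambda_n\to 2w$. It follows that $\|w\|=\frac12$, and that along this subsequence
\begin{equation}\label{eq:ratio}
\lambda(2t_n)/\lambda(t_n)\to 2.
\end{equation}

Toward a contradiction, take $s_n\to 0$ with $\lambda(s_n)/s_n^\alpha\to\infty$. First let $\alpha<1$. Fix $t_*$ with $\lambda\leq 1$ on $(0,t_*]$. Among the numbers $2^js_n\leq t_*$ with $j\geq 0$, let $t_n$ maximize $\lambda(t)/t^\alpha$. Then $\lambda(t_n)/t_n^\alpha\to\infty$, so $t_n\to 0$. For large $n$, maximality gives $\lambda(2t_n)\leq 2^\alpha\lambda(t_n)$, contradicting \eqref{eq:ratio}.

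In the second case we may assume $\beta<\alpha$. Fix $1<\beta'<\beta$, so that $\lambda(t)/t^{\beta'}\to 0$. Among the numbers $2^{-j}s_n$ with $j\geq 0$, let $2t_n$ maximize $\lambda(t)/t^{\beta'}$. Then $\lambda(2t_n)/(2t_n)^\alpha\geq\lambda(s_n)/s_n^\alpha$ and $\lambda(2t_n)\geq 2^{\beta'}\lambda(t_n)$. Again this contradicts \eqref{eq:ratio}.
\end{proof}

\begin{lem}\label{lem:deriv}
If $F$ is admissible, then there is $F'\in W$ with $F_t=F+tF'+O(t^{3/2})$.
\end{lem}

\begin{proof}
Put $v_t=F_t-F$, so that
\begin{equation}\label{eq:cocycle}
v_{s+t}(g)=v_s(g)+v_t(gu_s).
\end{equation}
By \eqref{eq:diff} and Lemma \ref{lem:double}, $v_t=O(t^{3/4})$. Using \eqref{eq:diff} again, $\delta_\gamma v_t=O(t^{3/2})$.

Choose $w_t\in W$ with $\|v_t-w_t\|\leq\inf_{w\in W}\|v_t-w\|+t^{3/2}$. Suppose that for some $t_n\to 0$, the numbers $\lambda_n=\|v_{t_n}-w_{t_n}\|$ satisfy $\lambda_n/t_n^{3/2}\to\infty$. By Lemma \ref{lem:compact}(2), a subsequence of $(v_{t_n}-w_{t_n})/\lambda_n$ converges to some $w\in W$. Along it, $\|v_{t_n}-w_{t_n}-\lambda_nw\|=o(\lambda_n)$, contrary to the choice of $w_{t_n}$. So $\|v_t-w_t\|=O(t^{3/2})$, and Lemma \ref{lem:compact}(1) gives $v_t=w_t+O(t^{3/2})$.

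Fix a norm $|\cdot|_W$ on $W$. Since $W$ is finite-dimensional, an estimate $O(\lambda_n)$ for elements of $W$ is equivalent to the same estimate for their norms. Thus $|w_t|_W=O(t^{3/4})$. For each $w\in W$, the pair $(F,w)$ is admissible, using the maps $(y,v)\mapsto(\phi(y),D\phi(y)v)$. The first paragraph, applied to this pair, gives $w(gu_s)-w(g)=O(s^{3/4})$. Expanding $w_t$ in a basis of $W$, we get $w_t(gu_s)-w_t(g)=O(s^{3/4}t^{3/4})$. Now \eqref{eq:cocycle} yields
\[|w_{s+t}-w_s-w_t|_W\leq C(s+t)^{3/2}\]
for all small $s,t>0$. Therefore $L(t)=\lim_n2^nw_{t/2^n}$ exists in $W$ for $t>0$, is additive, and satisfies $|L(t)-w_t|_W=O(t^{3/2})$. Being additive and bounded near $0$, it has the form $L(t)=tF'$.
\end{proof}

\begin{lem}\label{lem:taylor}
If $F$ is admissible, then there are functions $F^{(j)}$, with $F^{(0)}=F$, such that for every $m$,
\[F_t=\sum_{j\leq m}F^{(j)}t^j/j!+O(t^{m+1/2}).\]
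The formal series $T_g(z)=\sum_jF^{(j)}(g)z^j/j!$ satisfies $T_{\gamma g}=\phi_{\gamma,g}\circ T_g$ almost everywhere.
\end{lem}

\begin{proof}
Let $\phi^{[m]}$ be the analytic map that $\phi$ induces on $m$-jets of curves. Suppose we have $J_m=(F,\ldots,F^{(m)})$, where each entry is the limit of the difference quotients of the previous one, and $J_m(\gamma g)=\phi^{[m]}_{\gamma,g}(J_m(g))$. Then $J_m$ is admissible. By Lemma \ref{lem:deriv}, it has a derivative $J_m'=(F',\ldots,F^{(m+1)})$, and
\[J_m'(\gamma g)=D\phi^{[m]}_{\gamma,g}(J_m(g))J_m'(g).\]
This is the chain rule for $(m+1)$-jets. By induction we obtain all $F^{(j)}$, along with the formal identity.

We prove the estimate by induction on $m$, for all admissible $F$ at once. Lemma \ref{lem:deriv} covers $m\leq 1$. For $m\geq 2$, let $P_t=\sum_{j\leq m}F^{(j)}t^j/j!$ and $R_t=F_t-P_t$. By induction, $R_t=O(t^{m-1/2})$. Outside a set whose measure tends to $0$,
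\[R_t(\gamma g)=\phi_{\gamma,g}(F_t(g))-\phi_{\gamma,g}(P_t(g))+O(t^{m+1}).\]
Both $F_t$ and $P_t$ converge to $F$, so $\delta_\gamma R_t=o(|R_t|)+O(t^{m+1})$.

Next, $F_{2t}(g)=R_t(gu_t)+\sum_{j\leq m}F^{(j)}(gu_t)t^j/j!$. Expand each $F^{(j)}(gu_t)$ to order $m-j$. The main terms add up to $P_{2t}(g)$. The remainder for $j=0$ is $R_t(g)$. For $j\geq 1$, the induction hypothesis for $J_j$ shows that the remainder contributes $O(t^{m+1/2})$. Hence
\[R_{2t}(g)=R_t(g)+R_t(gu_t)+O(t^{m+1/2}).\]
Lemma \ref{lem:double}, with $\beta=m-\frac12$, completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:analytic}]
We now have $F_t(g)=f(g\cdot t)$, and so $F_t(ga_\lambda)=F_{\lambda t}(g)$. Put $c_j=F^{(j)}/j!$. By uniqueness of the expansion, for each $\lambda$,
\begin{equation}\label{eq:dilate}
c_j(ga_\lambda)=\lambda^jc_j(g)\quad\text{a.e.}
\end{equation}
Let $\varrho(g)$ be the radius of convergence of $T_g$.

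\medskip\noindent
\textbf{Claim 1}: $\varrho>0$ almost everywhere.

The set where $\varrho>0$ is $\Gamma$-invariant, so if the claim fails, then $\varrho=0$ a.e. Put
\[N_m(g,\rho)=\sum_{j=2}^m|c_j(g)|\rho^{j-1}.\]
For each fixed $\rho>0$, this tends to infinity a.e. So for large $m$ there are $\rho_m>0$, with $\rho_m\to 0$, such that
\begin{equation}\label{eq:half}
\int\min(N_m(g,\rho_m),1)\,d\mu=\tfrac12.
\end{equation}
Let $h_m(g)=|c_1(g)|+N_m(g,\rho_m)$. There is a constant $C$ with $\mu(h_m\leq C)\geq\frac14$.

For a formal series $S=\sum S_jz^j$, write $|S|_{m,\rho}=\sum_{j\leq m}|S_j|\rho^j$. This is submultiplicative on scalar series. Substitute into the Taylor series of $\phi=\phi_{\gamma,g}$ at $y=F(g)$. We obtain $B_\gamma(g),\eta_\gamma(g)>0$, independent of $m$ and $\rho$, such that
\[|\phi(y+S)-\phi(y)|_{m,\rho}\leq B_\gamma(g)|S|_{m,\rho}\]
whenever $S_0=0$ and $|S|_{m,\rho}\leq\eta_\gamma(g)$. Taking $S=T_g-F(g)$, we see that $h_m(\gamma g)\leq B_\gamma(g)h_m(g)$ whenever $\rho_mh_m(g)\leq\eta_\gamma(g)$. Consequently, Lemma \ref{lem:tight}(2) applies to $\min(h_m,\rho_m^{-1/2})$, and it follows that $h_m=O(1)$.

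By \eqref{eq:dilate}, for any fixed $J$,
\[N_m(g,\rho_m)\leq N_J(g,\rho_m)+2^{-J}N_m(ga_2,\rho_m).\]
The first term on the right tends to $0$, and $N_m(ga_2,\rho_m)=O(1)$. Since $J$ is arbitrary, $N_m(g,\rho_m)=o(1)$. This contradicts \eqref{eq:half} and proves Claim 1.

\medskip\noindent
\textbf{Claim 2}: For every $t>0$, the set $B_t=\{g:t<\varrho(g)\text{ and }f(g\cdot t)=T_g(t)\}$ has positive measure.

Let $R_t(g)=F_t(g)-T_g(t)$ if $t<\varrho(g)$, and let $R_t(g)=0$ otherwise. By Lemma \ref{lem:taylor}, $R_t=O(t^m)$ for every $m$. Outside a set whose measure tends to $0$, we have $R_t(\gamma g)=\phi_{\gamma,g}(F_t(g))-\phi_{\gamma,g}(T_g(t))$. Therefore $\delta_\gamma R_t=o(|R_t|)$. Also, $R_{2t}(g)=R_t(ga_2)$ a.e.

Suppose $\|R_t\|>0$ for all small $t$. By Lemma \ref{lem:compact}(1), $R_t=O(\|R_t\|)$, and so $R_{2t}=O(\|R_t\|)$. Thus there is $C$ with $\|R_{2t}\|\leq C\|R_t\|$ for all small $t$. This gives $\|R_{t/2^n}\|\geq C^{-n}\|R_t\|$, contradicting $R_t=O(t^m)$ when $2^m>C$.

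So there are arbitrarily small $t$ with $\mu(R_t=0)\geq\frac12$. By Claim 1, some $B_t$ has positive measure. By \eqref{eq:dilate}, $B_{\lambda t}=B_ta_\lambda^{-1}$ modulo null sets, and Claim 2 follows.

\medskip
By Fubini's theorem, there is a $g$ that lies in $B_t$ for a set of $t$ of positive measure. Then $f(\xi)=T_g(g^{-1}\cdot\xi)$ on a set of positive measure.
\end{proof}

\section{Invariant functions are algebraic}\label{sec:algebraic}

We start with one variable. Invariance allows us to continue the analytic map from Theorem \ref{thm:analytic}, with finitely many values, over the complement of any small disc centered on the real axis. Comparing three such continuations will show that it is algebraic.

\begin{prop}\label{prop:onevar}
Let $f:\R\to\R^N$ be Borel. Suppose $\rcl(f(\gamma\cdot\xi))=\rcl(f(\xi))$ a.e., for each $\gamma\in\SL_2(\Q)$. Then there is a finite tuple $c$ of reals such that $f(\xi)\in\rcl(c,\xi)^N$ a.e.
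\end{prop}

\begin{proof}
By Theorem \ref{thm:analytic}, there are an open disc $\Delta\subseteq\C$ with real center $\xi_0$, a holomorphic map $h=(h_1,\ldots,h_N)$ on $\Delta$, and a set $A\subseteq\Delta\cap\R$ with density point $\xi_0$, such that $f=h$ on $A$.

For a connected open set $U$ with $\Delta\subseteq U\subseteq\mathbb{P}^1(\C)$, regard the field $\M(U)$ of meromorphic functions as a subfield of a fixed algebraic closure of $\M(\Delta)$. Let $K$ be the algebraic closure of $\C(h)$ there, and put
\[K_U=K\cap\M(U),\qquad H_U=\Aut(K/K_U).\]
A \emph{hole} is a closed disc, of positive radius and with real center, that is disjoint from $\overline{\Delta}$. In the next two claims, $B$ is a hole and $D=\mathbb{P}^1(\C)\setminus B$.

\medskip\noindent
\textbf{Claim 1}: $K$ is algebraic over $K_D$. Hence $K/K_D$ is Galois, and $H_D$ has finite orbits.

Choose $g\in\SL_2(\R)$ that fixes $\xi_0$ and the center of $B$, and contracts toward $\xi_0$ so strongly that $g(\overline D)\subseteq\Delta$. Then $\xi_0$ is a density point of $A\cap g^{-1}A$. For $\gamma\in\SL_2(\Q)$ close enough to $g$, we still have $\gamma(\overline D)\subseteq\Delta$, and $A\cap\gamma^{-1}A$ has positive measure. At almost every point $\xi$ of this set, $h(\xi)$ and $h(\gamma\cdot\xi)$ are algebraic over each other. There are only countably many polynomials over $\Q$, so the same polynomials witness this on a set of positive measure. By the identity theorem, $K$ is the algebraic closure of $\C(h\circ\gamma)$. Since $h\circ\gamma$ is holomorphic on $D$, the claim follows.

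\medskip\noindent
\textbf{Claim 2}: Let $y$ be a finite tuple from $K$. For all but countably many real $\xi\in D\setminus\overline\Delta$, and all sufficiently small holes $B'$ centered at $\xi$, we have $H_{D\setminus B'}\,y=H_D\,y$.

By the primitive element theorem, we may assume $y$ is a single element. Let $P$ be its minimal polynomial over $K_D$. The coefficients of any monic factor of $P$ lie in $K$, so $P$ is irreducible over $\M(D)$. Suppose $\xi$ is neither a pole of a coefficient of $P$ nor a zero of its discriminant. Then $P$ splits into holomorphic linear factors on a disc $U\subseteq D$ about $\xi$. Let $B'\subseteq U$. A monic factor of $P$ over $\M(D\setminus B')$ is a product of some of these linear factors on the connected set $U\setminus B'$. It therefore extends across $B'$. So $P$ remains irreducible over $K_{D\setminus B'}$, which proves the claim.

\medskip
Take disjoint holes $B_1,B_2$, with complements $D_1,D_2$. Let $H$ be the group generated by $H_{D_1}$ and $H_{D_2}$.

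\medskip\noindent
\textbf{Claim 3}: The orbit $Hh$ is finite.

By Claim 1, the set $O_0=H_{D_1}h\cup H_{D_2}h$ is finite. Its members are algebraic over $\C(h)$, so the set
\[O_1=\{\sigma y:y\in O_0,\ \sigma\in H,\ \sigma h=h\}\]
is also finite. Write each member of $O_1$ as $\sigma_1\cdots\sigma_nh$ with $\sigma_i\in H_{D_1}\cup H_{D_2}$. Apply Claim 2 to the finitely many tuples $\sigma_{i+1}\cdots\sigma_nh$. We obtain a hole $B_3$, disjoint from $B_1$ and $B_2$, such that all $\sigma_i$ may be taken in $H_{D_1\setminus B_3}\cup H_{D_2\setminus B_3}$. Let $D_3$ be the complement of $B_3$. Both of these groups are contained in $H'=H\cap H_{D_3}$, so $O_1\subseteq H'h$.

We show that $\tau h\in H'h$ for all $\tau\in H$, by induction on the length of $\tau$ as a word. Suppose $\tau h=\theta h$ with $\theta\in H'$, and let $\sigma\in H_{D_1}\cup H_{D_2}$. Then $\theta^{-1}\tau$ fixes $h$, so $\theta^{-1}\tau\sigma h\in O_1\subseteq H'h$. Hence $\tau\sigma h\in H'h$. Thus $Hh\subseteq H_{D_3}h$, which is finite by Claim 1. This proves Claim 3.

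\medskip
The coefficients of $\prod_{y\in Hh_i}(Y-y)$ lie in $K_{D_1}\cap K_{D_2}$. The sets $D_1$ and $D_2$ cover the sphere and have connected intersection, so these coefficients are rational functions. Thus each $h_i$ is algebraic over $\C(z)$. Clearing denominators and taking a real or imaginary part, we get nonzero real polynomials $P_i$ with $P_i(\xi,f_i(\xi))=0$ on $A$. Let $c$ list their coefficients. The set of $\xi$ with $f(\xi)\in\rcl(c,\xi)^N$ has positive measure and is invariant, modulo null sets, under rational translations. So it is conull.
\end{proof}

\begin{prop}\label{prop:several}
Let $f:\R^r\to\R^N$ be Borel. Suppose $\rcl(f(\sigma x))=\rcl(f(x))$ a.e., for each $\sigma\in\SL_2(\Q)^r$ acting coordinatewise. Then there is a finite tuple $c$ of reals such that $f(x)\in\rcl(c,x)^N$ a.e.
\end{prop}

\begin{proof}
We use induction on $r$, writing $x=(y,\xi)$ with $\xi\in\R$. For almost every $\xi$, the induction hypothesis applies to $f(\cdot,\xi)$ and gives a tuple $c_\xi$. For almost every $y$, Proposition \ref{prop:onevar} applies to $f(y,\cdot)$.

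Fix such a $y$ and a coordinate $f_i$. There are countably many irreducible $P\in\R[X,Y]$ such that, for almost every $\xi$, one of them satisfies $P(\xi,f_i(y,\xi))=0$ and $P(\xi,Y)\neq 0$. We may assume that each $P$ occurs for a set of $\xi$ of positive measure. Choose $\xi_0,\xi_1,\ldots$ independently from a Gaussian distribution. Almost surely, each $P$ vanishes at infinitely many of the points $(\xi_j,f_i(y,\xi_j))$. Two coprime polynomials have only finitely many common zeros. So, up to a scalar, $P$ is the only nonzero polynomial of degree at most $\deg P$ that vanishes at those points. By linear algebra, a scalar multiple of $P$ has coefficients in the field generated by their coordinates. Hence, almost surely, for almost every $\xi$,
\[f(y,\xi)\in\rcl\big(\xi,\{\xi_j,f(y,\xi_j):j\in\omega\}\big)^N.\]

This is a Borel condition on $y$, $\xi$, and $(\xi_j)$. By Fubini's theorem, we can fix a sequence $(\xi_j)$ for which it holds for almost every $(y,\xi)$, and for which every $c_{\xi_j}$ is defined. Then $f(x)$ is a.e.\ algebraic over $x$ and the countable set $\{\xi_j,c_{\xi_j}:j\in\omega\}$. Some finite part $c$ of this set suffices on a set of positive measure. By invariance under $\Q^r$, it suffices almost everywhere.
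\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The hypothesis gives $\rcl(f(\sigma x))=\rcl(f(x))$ a.e.\ for each birational transformation $\sigma$ over $\Q$. By Proposition \ref{prop:several}, $f(x)\in\rcl(b,x)^s$ a.e.\ for some tuple $b=(b_1,\ldots,b_m)$. We may take $b$ to be algebraically independent.

Let $d$ be the universal derivation from $\R$ to the real vector space $\Omega_{\R/\Q}$. A real $a$ lies in $\rcl(X)$ if and only if $da$ lies in the span of $dX$. For almost every $x$, the elements $db_i,dx_j$ are linearly independent, and we use them to identify their span with $\R^m\oplus\R^r$. Let $V(x)\subseteq\R^m\oplus\R^r$ be the span of the $df_i(x)$.

For almost every $x$, we have $f(x)=\psi(b,x)$, where $\psi$ is one of countably many tuples of algebraic functions. Differentiating the defining polynomials shows that $V(x)$ is the row space of the Jacobian of $\psi$ at $(b,x)$. In particular, $V(x)$ is a measurable function of $x$.

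For $q\in\Q^r$, we have $d(x+q)=dx$, so $V(x+q)=V(x)$ a.e. Therefore $V(x)$ is a.e.\ equal to a fixed subspace $V$. Replacing $x$ by $Mx$, for $M\in\GL_r(\Q)$, we see that $V$ is invariant under $\GL_r(\Q)$ acting on the second summand. Taking $M=2I$ shows that $V=V_0\oplus V_1$, with $V_0\subseteq\R^m$ and $V_1\subseteq\R^r$. By irreducibility, $V_1$ is $0$ or $\R^r$.

Choose $\psi$, a ball $U$ on which $\psi(b,\cdot)$ is defined, and $A\subseteq U$ of positive measure, such that $f(x)=\psi(b,x)$ and $V(x)=V$ for $x\in A$. Let $J(x)$ consist of the first $m$ columns of the Jacobian of $\psi$ at $(b,x)$. Its rows span $V_0$ for $x\in A$. By analyticity, they lie in $V_0$ for all $x\in U$. Hence they span $V_0$ at some rational point $q\in U$. Put $c=\psi(b,q)$. Since $dq=0$, the elements $dc_i$ span $V_0$.

So, for almost every $x$, the span of $df(x)$ is the span of $dc$ if $V_1=0$, and is the span of $dc,dx$ if $V_1=\R^r$. These are the two alternatives of the theorem.
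\end{proof}

\section{$\AF_r$ and $\AF_{r+1}$}\label{sec:hier}

\subsection{Non-embeddability}

\begin{prop}
$\AF_{r+1}\not\leq_B\AF_r$.
\end{prop}

\begin{proof}
Suppose $\Phi$ is a Borel embedding. For algebraically independent $x\in\R^{r+1}$, let $f(x)$ be the first transcendence basis of $\Phi(\Q(x))$. Theorem \ref{thm:main} applies to $f$. Its second alternative is impossible, since $\rcl(f(x))$ has transcendence degree $r$. So $\Phi(\Q(x))$ is a.e.\ a subfield of one countable field $\rcl(c)$.

For each $a\in\rcl(c)$, the set of $x$ with $a\in\Phi(\Q(x))$ is invariant under $\Q^{r+1}$, so it is null or conull. Thus $\Phi(\Q(x))$ is a.e.\ constant. But a given field is equal to $\Q(x)$ for only countably many $x$.
\end{proof}

The next result includes Theorem \ref{thm:hier}(2).

\begin{prop}
Let $r\geq 1$, and let $\Phi$ be a Borel embedding of $\ARCF_r$ in $\ARCF_s$. Then $s=r$, and $\Phi(\rcl(x))\cong\rcl(x)$ for almost every $x\in\R^r$.
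\end{prop}

\begin{proof}
Apply Theorem \ref{thm:main} to the first transcendence basis of $\Phi(\rcl(x))$. An embedding cannot be a.e.\ constant, so $\Phi(\rcl(x))=\rcl(c,x)$ a.e. We may take $c$ to be algebraically independent. Suppose $c$ is nonempty, and put $x'=x+(c_1,0,\ldots,0)$. For almost every $x$, the fields $\rcl(x)$ and $\rcl(x')$ have the same image under $\Phi$. They are distinct, since $c_1\notin\rcl(x)$. This is a contradiction, so $c$ is empty.
\end{proof}

\subsection{An embedding}

The last proof shows why simply adjoining a constant does not give an embedding. For fields that need not be real closed, we can mark the original field by adjoining radicals, in the manner of Fried and Koll\'ar \cite{FK}. This completes the proof of Theorem \ref{thm:hier}(1).

\begin{prop}
$\AF_r\leq_B\AF_{r+1}$.
\end{prop}

\begin{proof}
Fix algebraically independent reals $c_0,\ldots,c_r$ and distinct odd primes $p_0,\ldots,p_r$. Given $K\in\AF_r$, let $i$ be least with $c_i\notin\rcl(K)$, and write $c=c_i$ and $p=p_i$. Using real roots, let
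\[L=\Phi(K)=K\big(c,\{(c-a)^{1/p}:a\in K\}\big).\]
This gives a Borel map into $\AF_{r+1}$ that preserves isomorphism. We must recover $K$ from $L$.

By Kummer theory, adjoining $p$-th roots of $n$ distinct polynomials $z-a$ to $\C(z)$ gives an extension of degree $p^n$. The same is then true over $K(z)$. So we can embed $L$, over $K$, in the field of meromorphic functions on the upper half-plane. We send $c$ to $z$, and each $(c-a)^{1/p}$ to a holomorphic branch of $(z-a)^{1/p}$. By the equality of degrees, only the elements of $K$ become constant functions.

\medskip\noindent
\textbf{Claim 1}: An element $b\in L$ lies in $K$ if and only if $c-P(b)$ is a $p$-th power in $L$ for every $P\in\Q[X]$.

One direction is clear. If $b\notin K$, then $b(z)$ is nonconstant, so it takes a finite nonreal value at some point $z_0$. By interpolation, there is $P\in\R[X]$ with $P(b(z_0))=z_0$ and $P'(b(z_0))=0$. Then $z-P(b(z))$ has a simple zero at $z_0$. By Rouch\'e's theorem, it still has a simple zero after the coefficients of $P$ are replaced by nearby rationals. For this new $P$, the element $c-P(b)$ is not a $p$-th power.

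\medskip\noindent
\textbf{Claim 2}: Let $p'\neq p$ be prime. If $b+q$ is a $p'$-th power in $L$ for every $q\in\Q$, then $b\in K$.

The element $b$ lies in an extension $M$ of $K(c)$ generated by finitely many of the radicals. Every element of $L$ has degree a power of $p$ over $M$. So $X^{p'}-(b+q)$ is reducible over $M$, and therefore has a root in $M$. If $b\notin K$, then $b$ is transcendental over $K$, and the finite extension $M/K(b)$ ramifies at only finitely many places. Then some $b+q$ has a simple zero at a place of $M$, a contradiction.

\medskip
Now suppose $\Phi(K')=\Phi(K)$, and let $i'$ be the index chosen for $K'$. If $i'\neq i$, then Claim 2 gives $c_{i'}-a\in K$ for every $a\in K'$. Thus $K\supseteq K'(c_{i'})$, which has transcendence degree $r+1$. So $i'=i$, and Claim 1 gives $K'=K$.
\end{proof}

Non-Archimedean real closed fields can have many automorphisms, and our method does not apply to them directly.

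\begin{question}
Are the classes of all real closed fields of transcendence degree $r$ strictly increasing under $\leq_B$?
\end{question}

\section{From groups to fields}\label{sec:groups}

The embedding of $\TFAb_r$ in $\FD_r$ given in \cite{HKM} produces fields that can be realized inside $\R$, once a basis of the group is chosen. We show that for $r\geq 2$, no Borel embedding can produce subfields of $\R$ of finite degree independently of such choices.

\begin{proof}[Proof of Theorem \ref{thm:hier}(3)]
Fix a prime $p$, and let $G=\SL_2(\Z_p)$ and $\Gamma=\SL_2(\Z)$. For $g\in G$, put
\[A_g=\{a\in\Z[1/p]^2:g^{-1}a\in\Q_p\times\Z_p\}.\]
This group has rank $2$, and $A_{\gamma g}=\gamma A_g\cong A_g$. Its closure in $\Q_p^2$ contains exactly one line, namely the span of the first column of $g$. An isomorphism between two of these groups is given by a matrix in $\GL_2(\Q)$, which must match up the two lines. Hence each isomorphism type occurs for only a null set of $g$.

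Suppose $\Phi$ is a Borel embedding of $\TFAb_2$ in $\bigcup_r\AF_r$. By ergodicity, the transcendence degree of $\Phi(A_g)$ is a.e.\ constant. Let $F(g)$ be the first transcendence basis of $\Phi(A_g)$. Then $F$ is admissible. Put $v_u(g)=F(gu)-F(g)$. Let $G_n$ be the kernel of reduction modulo $p^n$, and let $d_n=\sup_{u\in G_n}\|v_u\|$. Then $d_n\to 0$.

Suppose $d_n>0$ for all $n$. For large $n$, choose $u_n\in G_n$ with $\lambda_n=\|v_{u_n}\|>\frac23d_n$. By \eqref{eq:diff} and Lemma \ref{lem:compact}(2), along a subsequence, $v_{u_n}/\lambda_n\to w\in W$, where $\|w\|=1$. Since
\[v_{u_n^2}(g)=v_{u_n}(g)+v_{u_n}(gu_n),\]
we get $\|v_{u_n^2}\|/\lambda_n\to 2$. But $u_n^2\in G_n$, so this ratio is less than $\frac32$.

Thus some $d_n$ is $0$. For each $u\in G_n$, we then have $F(gu)=F(g)$ on a set of measure at least $\frac12$. By Fubini's theorem, $F$ is constant on a set of positive measure. By ergodicity, $\Phi(A_g)$ is a.e.\ a subfield of one countable field. By ergodicity again, it is a.e.\ constant. This contradicts the first paragraph.
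\end{proof}

\section{No functorial $tc$-embedding of $\FD_{r+1}$ into $\FD_r$}\label{sec:functor}

A Turing computable embedding $\Phi$ is \emph{functorial} if a second Turing functional turns isomorphisms $A\to A'$ into isomorphisms $\Phi(A)\to\Phi(A')$, respecting identities and composition. By Harrison-Trainor, Melnikov, Miller, and Montalb\'an \cite{HTMMM} (see also \cite[Section 2]{HKM}), such a functor comes from a uniform effective interpretation. That is, fixed computable $\Sigma_1$ formulas define, in each $A$, a set of tuples, an equivalence relation on it and its complement, and operations on the quotient, giving a structure $I(A)\cong\Phi(A)$. These formulas are preserved upward. Hence an \emph{embedding} $A\to A'$ induces an embedding $I(A)\to I(A')$, compatibly with composition.

We will use the theorem of Cantat and Xie \cite{CX}: for $n\geq 3$, if a finite index subgroup of $\SL_n(\Z)$ acts faithfully by birational transformations on an irreducible complex variety $X$, then $\dim X\geq n-1$. Our fields need not be finitely generated. To reduce to that case, we adapt an argument of Shalom and Willis \cite{SW}.

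\begin{lem}\label{lem:SLn}
Let $n\geq 3$ and $r\leq n-2$. If $\SL_n(\Z)$ acts by automorphisms on a field $B\in\FD_r$, then a subgroup of finite index fixes a transcendence basis of $B$.
\end{lem}

\begin{proof}
Let $\overline B$ be an algebraic closure of $B$, and give $\Aut(\overline B)$ the topology of pointwise convergence. Fix a transcendence basis $b$ of $B$. Its stabilizer $U$ is a profinite open subgroup, containing $N=\Aut(\overline B/B)$. Let $\widetilde\Gamma$ consist of all extensions to $\overline B$ of the automorphisms by which $\SL_n(\Z)$ acts. The function
\[\ell(g)=\log[gUg^{-1}:U\cap gUg^{-1}]\]
is subadditive. On $\widetilde\Gamma$, it depends only on the restriction of $g$ to $B$.

Let $g\in\widetilde\Gamma$ extend the action of an elementary matrix $e_{ij}$. The word length of $e_{ij}^k$ in $\SL_n(\Z)$ is $O(\log|k|)$ \cite{LMR}, so $\ell(g^k)=O(\log|k|)$. By M\"oller \cite{Mo}, the scale of $g$ is $\lim_{k\to\infty}\exp(\ell(g^k)/k)$. So $g$ and $g^{-1}$ both have scale $1$. By Willis \cite{W}, this means that $g$ normalizes a compact open subgroup. Hence $\ell$ is bounded on the powers of $g$.

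By Carter and Keller \cite{CK}, every element of $\SL_n(\Z)$ is a product of a bounded number of powers of the $e_{ij}$. So $\ell$ is bounded on $\widetilde\Gamma$. By Bergman and Lenstra \cite{BL}, this implies that $\widetilde\Gamma$ normalizes a subgroup $V$ commensurable with $U$. Passing to the closure, we may assume $V$ is compact and open. Since $N$ is a compact normal subgroup of $\widetilde\Gamma$, we may replace $V$ by $VN$.

The fixed field $L$ of $V$ is now an $\SL_n(\Z)$-invariant subfield of $B$. It lies in a finite extension of $\Q(b)$, so it is finitely generated. Since $V$ is compact, $B$ is algebraic over $L$. Let $k$ be the number field consisting of the algebraic elements of $L$. Choose a torsion-free subgroup $\Gamma'$ of finite index in $\SL_n(\Z)$ that acts trivially on $k$. Then $\Gamma'$ acts on the fraction field of $L\otimes_k\C$, the function field of an irreducible complex variety of dimension $r<n-1$. By Cantat and Xie, this action has a nontrivial kernel. By Margulis's normal subgroup theorem \cite{Ma}, the kernel has finite index. It fixes $L$ pointwise.
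\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:functor}]
Suppose there is a functorial Turing computable embedding of $\FD_s$ in $\FD_r$, with interpretation $I$. Let $A=\Q(t_1,\ldots,t_s)$. The group $\SL_{s+1}(\Z)$ acts on $A$ by projective transformations, so it acts on $I(A)$. A subgroup of finite index fixes a transcendence basis $b$ of $I(A)$. This is trivial if $r=0$, and follows from Lemma \ref{lem:SLn} otherwise. In particular, for some $m\geq 1$, the basis $b$ is fixed by the automorphism $u$ that sends $t_1$ to $t_1+m$ and fixes the other $t_i$.

For $S\subseteq\Z$, let
\[A_S=A\big(\sqrt{t_1+mj}:j\in S\big).\]
We have $I(A)\subseteq I(A_S)$. Both fields have transcendence degree $r$, so $b$ is a transcendence basis of $I(A_S)$. The map $u$ extends to an isomorphism $A_S\to A_{S+1}$, and the induced isomorphism $I(A_S)\to I(A_{S+1})$ fixes $b$.

Consider the set of polynomials over $\Q(b)$ that have a root in $I(A_S)$. It is a shift-invariant Borel function of $S$, so it is constant almost everywhere for the coin-tossing measure. An algebraic extension of $\Q(b)$ is determined up to isomorphism by this set of polynomials. Since $I$ preserves non-isomorphism, there are uncountably many $S$ for which the fields $A_S$ are all isomorphic.

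On the other hand, Kummer theory gives $S=\{j:t_1+mj\text{ is a square in }A_S\}$. A countable field offers only countably many images for $t_1$, so it is isomorphic to $A_S$ for only countably many $S$. This is a contradiction.
\end{proof}

The proof used computability to pass from isomorphisms to embeddings, and we do not know whether that can be avoided.

\begin{question}
Does Theorem \ref{thm:functor} remain true for Borel functors?
\end{question}

\begin{thebibliography}{99}

\bibitem{BL} G. Bergman and H. Lenstra, Subgroups close to normal subgroups, \emph{J. Algebra} 127 (1989).

\bibitem{BISG} R. Boutonnet, A. Ioana, and A. Salehi Golsefidy, Local spectral gap in simple Lie groups and applications, \emph{Invent. Math.} 208 (2017).

\bibitem{Cal} F. Calderoni, Rotation equivalence and cocycle superrigidity, arXiv:2203.05135.

\bibitem{CMMS} F. Calderoni, D. Marker, L. Motto Ros, and A. Shani, Anti-classification results for groups acting freely on the line, arXiv:2010.08049.

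\bibitem{CX} S. Cantat and J. Xie, Algebraic actions of discrete groups: the $p$-adic method, \emph{Acta Math.} 220 (2018).

\bibitem{CK} D. Carter and G. Keller, Bounded elementary generation of $\SL_n(\mathcal O)$, \emph{Amer. J. Math.} 105 (1983).

\bibitem{FK} E. Fried and J. Koll\'ar, Automorphism groups of fields, in \emph{Universal Algebra (Esztergom, 1977)}, North-Holland, 1982.

\bibitem{FS} H. Friedman and L. Stanley, A Borel reducibility theory for classes of countable structures, \emph{J. Symbolic Logic} 54 (1989).

\bibitem{Fu} A. Furman, A survey of measured group theory, in \emph{Geometry, Rigidity, and Group Actions}, Univ. Chicago Press, 2011.

\bibitem{HTMMM} M. Harrison-Trainor, A. Melnikov, R. Miller, and A. Montalb\'an, Computable functors and effective interpretability, \emph{J. Symbolic Logic} 82 (2017).

\bibitem{H} G. Hjorth, Around nonclassifiability for countable torsion free abelian groups, in \emph{Abelian Groups and Modules (Dublin, 1998)}, Birkh\"auser, 1999.

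\bibitem{HKM} M.-C. Ho, J. Knight, and R. Miller, Torsion-free abelian groups of finite rank and fields of finite transcendence degree, arXiv:2403.02488.

\bibitem{Io1} A. Ioana, Orbit equivalence and Borel reducibility rigidity for profinite actions with spectral gap, arXiv:1309.3026.

\bibitem{Io2} A. Ioana, Strong ergodicity, property (T), and orbit equivalence rigidity for translation actions, arXiv:1406.6628.

\bibitem{Lu} A. Lubotzky, \emph{Discrete Groups, Expanding Graphs and Invariant Measures}, Birkh\"auser, 1994.

\bibitem{LMR} A. Lubotzky, S. Mozes, and M. S. Raghunathan, The word and Riemannian metrics on lattices of semisimple groups, \emph{Publ. Math. IH\'ES} 91 (2000).

\bibitem{Ma} G. Margulis, \emph{Discrete Subgroups of Semisimple Lie Groups}, Springer, 1991.

\bibitem{MSS} A. Marks, T. Slaman, and J. Steel, Martin's conjecture, arithmetic equivalence, and countable Borel equivalence relations, arXiv:1109.1875.

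\bibitem{Mo} R. M\"oller, Structure theory of totally disconnected locally compact groups via graphs and permutations, \emph{Canad. J. Math.} 54 (2002).

\bibitem{SW} Y. Shalom and G. Willis, Commensurated subgroups of arithmetic groups, totally disconnected groups and adelic rigidity, \emph{Geom. Funct. Anal.} 23 (2013).

\bibitem{T} S. Thomas, The classification problem for torsion-free abelian groups of finite rank, \emph{J. Amer. Math. Soc.} 16 (2003).

\bibitem{TV} S. Thomas and B. Velickovic, On the complexity of the isomorphism relation for fields of finite transcendence degree, \emph{J. Pure Appl. Algebra} 159 (2001).

\bibitem{W} G. Willis, The structure of totally disconnected, locally compact groups, \emph{Math. Ann.} 300 (1994).

\end{thebibliography}

\end{document}
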